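\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\D{{\mathcal D}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\ddb{i\partial\bar\partial}
\def\supp{{\rm supp\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[H\"ormander's theorem on positive currents]{H\"ormander's theorem on positive currents of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndtsson and Sibony proved H\"ormander's $L^2$-estimate for $\dbar$ on any closed positive
$(1,1)$-current. We extend their theorem, with the same constant, to generic intersections of
any number of such currents with an analytic variety. We also determine exactly which smooth, closed,
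strictly positive forms satisfy the estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a closed positive current of bidimension $(n,n)$ in an open set $\Omega\subset\C^N$.
In this paper positive means strongly positive. Put $\omega=\ddb|z|^2$, $\omega_q=\omega^q/q!$,
and $c_k=i^{k^2}$. By an $(n,q)$-form on $T$ we mean a current
$F=\gamma\w\omega_q\w T$, where $\gamma$ is an $(n-q,0)$-form with Borel coefficients.
Its norm with respect to a weight $\varphi$ is given by
\begin{equation}\label{norm}
\|F\|_T^2=\int c_{n-q}\,\gamma\w\bar\gamma\w\omega_q\w T\,e^{-\varphi},
\end{equation}
see also Section~\ref{normsec}. When $T$ is the current of integration on a submanifold, this is
the usual weighted $L^2$-norm of an $(n,q)$-form on that manifold.

Let $1\le q\le n$. We say that $T$ has the {\it H\"ormander property in degree $q$} if the
following holds whenever $D\subset\Omega$ is a pseudoconvex open set and $\varphi$ is a
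plurisubharmonic function in $D$ with $\ddb\varphi\ge c\,\omega$, $c>0$:
for each $(n,q)$-form $F$ on $T$ in $D$, with finite norm and with $\dbar F=0$ as a current,
there is an $(n,q-1)$-form $U$ on $T$ in $D$ such that
\begin{equation}\label{horm}
\dbar U=F,\qquad \|U\|_T^2\le\frac1{cq}\|F\|_T^2 .
\end{equation}
For submanifolds this is the classical $L^2$-existence theorem, \cite{H1}, \cite{D1}.
Berndtsson and Sibony, \cite{BS}, discovered that it holds for every closed positive
current of bidegree $(1,1)$, however singular. In bidegree $(2,2)$ even local solvability can
fail, cf.\ \cite{BS} and Example~\ref{exsum} below. This leaves the problem of finding the
currents of higher codimension on which the theory survives.

The natural candidates are wedge products of $(1,1)$-currents. For products of smooth K\"ahler forms
the necessary linear algebra is provided by Timorin's mixed Hodge--Riemann relations, \cite{Ti},
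and the resulting Hodge theory has been studied in \cite{DN} and \cite{W}.
The difficulty is to reach singular factors. In \cite{BS} both $T$ and $F$ are regularized by
convolution. The convolution of a product, however, is no longer a product, and
in higher codimension the H\"ormander property is not preserved under averaging.

\smallskip

Our main result is a theorem of Bertini type. Let $B\subset\C^N$ be an open ball centered at the origin.
If $S$ is a current in $\Omega+B$ and $a\in B$, we let $S^a$ be its pullback to $\Omega$
under $z\mapsto z+a$. Let $\rho_\epsilon$ be a standard radial mollifier.

\begin{thm}\label{main}
Let $X$ be an analytic subvariety of $\Omega$ of pure dimension $n+p$, and let
$T_1,\ldots,T_p$ be closed positive $(1,1)$-currents in $\Omega+B$. For almost every
$a=(a_1,\ldots,a_p)\in B^p$ the product
\begin{equation}\label{prod}
T_1^{a_1}\w\cdots\w T_p^{a_p}\w[X]:=
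\lim_{\epsilon\to0}\,(T_1^{a_1}*\rho_\epsilon)\w\cdots\w(T_p^{a_p}*\rho_\epsilon)\w[X]
\end{equation}
exists and has the H\"ormander property in all degrees $1\le q\le n$.
\end{thm}

Nothing is assumed about the singularities of $X$ or of the $T_j$, and the exceptional set does not
depend on $D$, $\varphi$, or $F$. If the $T_j$ have locally bounded potentials,
then \eqref{prod} is the Bedford--Taylor product, \cite{BT}, \cite[Ch.~III]{D2}.
If $X=\Omega=\C^N$ and $p=1$, the translation can be undone and we get back the theorem in \cite{BS}.
For $p\ge2$ and $q<n$ we know of no earlier result that allows general singular factors.

The proof does not regularize $F$ at all. By duality, \eqref{horm} is an upper bound for the distance
from a test form to the $\dbar$-exact test forms, and the square of this distance is a concave function of $T$.
When the factors are translated independently of each other, the average of the products is
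a product of smooth forms on $X$. Concavity then gives the bound in the mean, and Lebesgue's
differentiation theorem gives it for almost every $a$.

\smallskip

The same argument yields a Kodaira vanishing theorem on currents in projective space.

\begin{thm}\label{proj}
Let $X\subset\P^N$ be a subvariety of pure dimension $n+p$, and let $T_1,\ldots,T_p$ be closed
positive $(1,1)$-currents on $\P^N$. Let $L\to\P^N$ be a line bundle with a smooth metric $e^{-\varphi}$
whose curvature is a K\"ahler form $\omega$, and use these $\varphi$ and $\omega$ in \eqref{norm}.
For almost every $(g_1,\ldots,g_p)\in PGL(N+1,\C)^p$, the current
$$
T=g_1^*T_1\w\cdots\w g_p^*T_p\w[X]
$$
has the following property. If $F$ is a $\dbar$-closed $L$-valued $(n,q)$-form on $T$ of finite norm,
$1\le q\le n$, then $F=\dbar U$ with $\|U\|_T^2\le\|F\|_T^2/q$.
\end{thm}

Here too the product is defined by regularization, see Section~\ref{prodsec}.

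\smallskip

For smooth currents we can give a necessary and sufficient condition. Let $T$ be a smooth
$(p,p)$-form on a K\"ahler manifold of dimension $n+p$. We call $T$ strictly positive if
locally $T\ge\delta\omega^p$ for some $\delta>0$. We say that $T$ satisfies the
{\it Hodge--Riemann condition in degree $q$} if, at each point and for each $(n-q,1)$-form $\beta$,
\begin{equation}\label{HR}
\beta\w\omega^q\w T=0\quad\Longrightarrow\quad
c_{n-q+1}\,\beta\w\bar\beta\w\omega^{q-1}\w T\le0 .
\end{equation}

\begin{thm}\label{char}
A smooth, closed, strictly positive form in $\Omega$ has the H\"ormander property in degree $q$
if and only if it satisfies the Hodge--Riemann condition in degree $q$.
\end{thm}

Thus the constant in \eqref{horm} detects the pointwise algebraic type of $T$.
The condition can fail even for constant strictly positive forms, see Example~\ref{exstrict}.

\smallskip

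The dual estimate also produces solutions with compact support, and hence a Hartogs phenomenon on $T$.

\begin{cor}\label{comp}
Assume that $T$ has the H\"ormander property in all degrees, for instance that $T$ is one of the currents
in Theorem~\ref{main}. Let $D\subset\subset\Omega$ be pseudoconvex.

\smallskip
\noindent (i) If $\psi$ is a test form in $D$ of bidegree $(0,k)$, $1\le k\le n-1$, and $\dbar\psi\w T=0$,
then there is a $(0,k-1)$-form $\chi$, square integrable on $T$ and vanishing outside $D$,
such that $\dbar(\chi\w T)=\psi\w T$ in $\Omega$.

\smallskip
\noindent (ii) Let $n\ge2$, let $K\subset D$ be compact, and let $h$ be a smooth function in
$\Omega\setminus K$ with $\dbar h\w T=0$. Then there is a function $H$, locally square integrable on $T$,
such that $\dbar(HT)=0$ in $\Omega$ and $H=h$ outside $D$.
\end{cor}

\begin{remark}
Some restriction on $a$ is needed in Theorem~\ref{main}, since arbitrary currents cannot be
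multiplied in arbitrary position. When the potentials are bounded the product exists for every $a$,
and we do not know whether the exceptional set is then empty. In particular, the theorem
does not cover a self-intersection $(\ddb v)^p$, $p\ge2$, with $v$ non-smooth.
\end{remark}

In Section~\ref{normsec} we put \eqref{horm} in dual form. Smooth currents, and smooth products on
a variety, are treated in Section~\ref{smoothsec}, and the passage to singular factors is made in
Section~\ref{prodsec}. Sections~\ref{proofsec}, \ref{compsec}, and \ref{charsec} contain the proofs of the
results above, and the examples are in Section~\ref{exsec}.

\section{Norms on a positive current}\label{normsec}

Let $M$ be a complex manifold with a K\"ahler form $\omega$, and let $T$ be a positive current on $M$ of
bidimension $(n,n)$. Let $L$ be a holomorphic line bundle with a metric $e^{-\varphi}$, where the local
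weights $\varphi$ are smooth or plurisubharmonic. Except in connection with Theorem~\ref{proj}, $L$ is trivial.

Let $\D_k=\D_k(M)$ be the space of $L^*$-valued test forms of bidegree $(0,k)$, and put $\D_{-1}=0$.
For $\psi\in\D_k$, $k\le n$, the form $c_k\bar\psi\w\psi$ is weakly positive. Therefore
$$
|\psi|_T^2:=c_k\,\bar\psi\w\psi\w\omega_{n-k}\w T\,e^{\varphi}
$$
is a positive measure, and we denote its total mass by $\|\psi\|_T^2$. Notice that this seminorm increases
with $T$ and with $\varphi$. For a function $\theta$, let $|\dbar\theta|^2$ be the least number such that
$i\,\overline{\dbar\theta}\w\dbar\theta\le|\dbar\theta|^2\omega$. Since $c_{k+1}=(-1)^kic_k$, we have
\begin{equation}\label{wedge}
|\dbar\theta\w\psi|_T^2\le n\,|\dbar\theta|^2\,|\psi|_T^2,\qquad k<n .
\end{equation}

If $F$ is a current acting on $\D_{n-q}$, we let $\|F\|_T$ be the least $C\le\infty$ such that
$|F.\psi|\le C\|\psi\|_T$ for all $\psi\in\D_{n-q}$. By the Riesz representation theorem,
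$\|F\|_T$ is finite precisely when $F=\gamma\w\omega_q\w T$ with \eqref{norm} finite, and then the
two definitions agree. Only the dual definition is used below. We put
$$
d_T(\psi)=\inf_{\chi\in\D_{k-1}}\|\psi-\dbar\chi\|_T,\qquad\psi\in\D_k .
$$
This is a seminorm, and $d_T(\psi)\le\|\psi\|_T$.

\begin{lma}\label{dual}
Let $1\le q\le n$ and $c>0$. Then \eqref{horm} is solvable for each $\dbar$-closed current $F$ on $\D_{n-q}$
with $\|F\|_T<\infty$ if and only if
\begin{equation}\label{star}
cq\,d_T(\psi)^2\le\|\dbar\psi\|_T^2,\qquad\psi\in\D_{n-q}.
\end{equation}
\end{lma}

\begin{proof}
If $\dbar F=0$, then $|F.\psi|\le\|F\|_T\,d_T(\psi)$. So if \eqref{star} holds, the functional
$\dbar\psi\mapsto F.\psi$ is well defined and has norm at most $\|F\|_T/\sqrt{cq}$.
Extend it to $\D_{n-q+1}$ by the Hahn--Banach theorem. The extension is a current, since $e^\varphi$ is
locally bounded, and up to sign it is the desired $U$.

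Conversely, given $\psi$, the Hahn--Banach theorem gives an $F$ that vanishes on $\dbar\D_{n-q-1}$ and
satisfies $\|F\|_T\le1$ and $F.\psi=d_T(\psi)$. If $U$ solves \eqref{horm}, then
$d_T(\psi)=|U.\dbar\psi|\le\|\dbar\psi\|_T/\sqrt{cq}$.
\end{proof}

\section{Estimates on smooth currents}\label{smoothsec}

Much of this section is an adaptation of known arguments, cf.\ \cite{BS} and \cite{W}. We give the
proofs since we need the exact constant and cannot assume that the metric is complete.

Let $Y$ be a manifold of dimension $n+p$ with a K\"ahler form $\omega$, let $T$ be a smooth, closed,
strictly positive $(p,p)$-form on $Y$, and let $\varphi$ be smooth. Then $\|\cdot\|_T$ is the $L^2$-norm of a smooth
Hermitian metric on the bundle of $L^*$-valued $(0,k)$-forms, $k\le n$. Let $\vartheta$ be the
corresponding formal adjoint of $\dbar$. Fix $1\le q\le n$ and put $k=n-q$.

\begin{lma}\label{apriori}
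Assume that $T$ satisfies \eqref{HR} and that $\ddb\varphi\ge b\,\omega$ for a continuous function $b$. Then
\begin{equation}\label{basic}
q\int b\,|\psi|_T^2\le\|\dbar\psi\|_T^2+\|\vartheta\psi\|_T^2,\qquad\psi\in\D_k(Y).
\end{equation}
\end{lma}

\begin{proof}
We use Siu's $\partial\dbar$-Bochner--Kodaira method, \cite{Siu}. Write $\psi=\bar\gamma e^{-\varphi}$,
where $\gamma$ is an $L$-valued $(k,0)$-form. Put $\partial_\varphi=e^\varphi\partial e^{-\varphi}$,
$\{\xi,\xi'\}=\xi\w\bar\xi'e^{-\varphi}$, and $\beta=\dbar\gamma$.
Then $\dbar\psi=\overline{\partial_\varphi\gamma}\,e^{-\varphi}$.
Since $\dbar\partial_\varphi+\partial_\varphi\dbar=\partial\dbar\varphi$,
$$
\dbar\{\partial_\varphi\gamma,\gamma\}+\partial\{\beta,\gamma\}=
\partial\dbar\varphi\w\{\gamma,\gamma\}
-(-1)^k\big(\{\partial_\varphi\gamma,\partial_\varphi\gamma\}+\{\beta,\beta\}\big).
$$
We multiply by the closed form $ic_k\,\omega_{q-1}\w T$ and integrate. By Stokes' theorem,
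\begin{equation}\label{ident}
\int c_k\{\gamma,\gamma\}\w\ddb\varphi\w\omega_{q-1}\w T=
\|\dbar\psi\|_T^2+\int c_{k+1}\{\beta,\beta\}\w\omega_{q-1}\w T .
\end{equation}
The left hand side is at least $q\int b|\psi|_T^2$. If $k=0$, the last integral is nonpositive and we are done.

Let $k\ge1$. As $T$ is strictly positive, $\lambda\mapsto\lambda\w\omega^{q+1}\w T$ is injective on
$(k-1,0)$-forms. By a dimension count it maps onto the forms of bidegree $(n+p,p+q+1)$. Hence
$$
\beta=\beta_0+\omega\w\lambda,\qquad \beta_0\w\omega^q\w T=0,
$$
for a unique $L$-valued $(k-1,0)$-form $\lambda$. When this is inserted in the last integral in \eqref{ident}
the mixed terms vanish, and the contribution from $\beta_0$ is nonpositive by \eqref{HR}.
Since $c_{k+1}=c_{k-1}$, the integral is thus at most $q(q+1)\|\bar\lambda e^{-\varphi}\|_T^2$.

On the other hand, if $\chi=\bar\kappa e^{-\varphi}\in\D_{k-1}$, then Stokes' theorem gives
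$$
\int\{\gamma,\partial_\varphi\kappa\}\w\omega_q\w T=\pm\int\{\beta,\kappa\}\w\omega_q\w T
=\pm(q+1)\int\{\lambda,\kappa\}\w\omega_{q+1}\w T,
$$
and so
\begin{equation}\label{adj}
\|\vartheta\psi\|_T=(q+1)\|\bar\lambda e^{-\varphi}\|_T .
\end{equation}
This proves \eqref{basic}.
\end{proof}

\begin{prop}\label{stein}
If $Y$ is Stein, $T$ satisfies \eqref{HR}, and $\ddb\varphi\ge c\,\omega$, then \eqref{star} holds on $Y$.
\end{prop}

\begin{proof}
We use auxiliary weights as in \cite[Ch.~IV]{H2}. Fix $\psi\in\D_k(Y)$, and take a smooth strictly
plurisubharmonic exhaustion function $s$ with $s<0$ on $\supp\psi$. Let $0\le\theta_\nu\le1$ be test functions
that are all $1$ on $\{s\le2\}$, and that are $1$ on any given compact set when $\nu$ is large.
Choose a smooth $\tau\ge0$ that vanishes on $\{s\le1\}$ and satisfies $|\dbar\theta_\nu|^2\le e^\tau$ for all $\nu$.
By composing $s$ with a suitable convex increasing function we get a smooth $\Psi\ge0$ that vanishes on
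$\{s\le0\}$ and satisfies
$$
q\,\ddb\Psi\ge2n|\dbar\tau|^2\omega .
$$
In the rest of the proof, norms and $\vartheta$ refer to the weight $\Phi=\varphi+\Psi$ unless
otherwise stated.

In the Hilbert space with weight $\Phi+\tau$, let $\eta$ be the element of least norm in the closure of
$\psi+\dbar\D_{k-1}$. Then $\dbar\eta=\dbar\psi$ and $\vartheta(e^\tau\eta)=0$ as distributions.
The pointwise adjoint of $\dbar\theta\w$ obeys the bound in \eqref{wedge} as well, and hence
$$
|\vartheta(\theta_\nu\eta)|_T^2\le2n\big(\theta_\nu^2|\dbar\tau|^2+|\dbar\theta_\nu|^2\big)|\eta|_T^2 .
$$
By Friedrichs' lemma we can apply \eqref{basic}, with $b=c+2n|\dbar\tau|^2/q$, to the compactly
supported form $\theta_\nu\eta$. The terms that contain $\dbar\tau$ cancel, and what remains is
$$
cq\int\theta_\nu^2|\eta|_T^2\le\|\dbar\psi+\dbar\theta_\nu\w\eta\|_T^2+2n\int|\dbar\theta_\nu|^2|\eta|_T^2 .
$$
Since $\int e^\tau|\eta|_T^2<\infty$, the last integral tends to $0$ by dominated convergence.
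In view of \eqref{wedge} we get $cq\|\eta\|_T^2\le\|\dbar\psi\|_T^2$.
Now $\Phi=\varphi$ on $\supp\psi$ and $\varphi\le\Phi\le\Phi+\tau$ everywhere, so \eqref{star} follows
for the weight $\varphi$.
\end{proof}

We need the following case of Timorin's theorem, \cite{Ti}, see also \cite{DN}:
{\it Let $\alpha_0,\ldots,\alpha_{m-k-1}$ be strictly positive constant $(1,1)$-forms in $\C^m$, and put
$\Xi=\alpha_1\w\cdots\w\alpha_{m-k-1}$. If $\beta$ is a $(k,1)$-form and $\beta\w\alpha_0\w\Xi=0$,
then $c_{k+1}\,\beta\w\bar\beta\w\Xi\le0$.}
It follows that a product of $p$ K\"ahler forms satisfies \eqref{HR} in all degrees.

\begin{prop}\label{variety}
Let $M$ be either $\P^N$ or a pseudoconvex open set in $\C^N$, and let $X\subset M$ be a subvariety of pure
dimension $n+p$. Let $\alpha_1,\ldots,\alpha_p$ be smooth closed semipositive $(1,1)$-forms on $M$.
If $\varphi$ is smooth and $\ddb\varphi\ge c\,\omega$, then \eqref{star} holds on $M$ for
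$T=\alpha_1\w\cdots\w\alpha_p\w[X]$.
\end{prop}

\begin{proof}
The left hand side of \eqref{star} increases with $T$ and the right hand side is continuous in $T$. We may
therefore replace $\alpha_j$ by $\alpha_j+\delta\omega$ and assume that the $\alpha_j$ are K\"ahler forms.

Choose a holomorphic function $h$ on $M$ that vanishes on $X_{sing}$ but not identically on any component of $X$.
If $M=\P^N$, let $h$ instead be a homogeneous polynomial of positive degree with these properties, and let
$|h|$ be its Fubini--Study norm. Then $Y=X\setminus\{h=0\}$ is a Stein manifold.
Test forms on $Y$ extend to test forms on $M$, and $\|\cdot\|_T$ only depends on the pullback to $Y$.
By Proposition~\ref{stein} and Timorin's theorem, \eqref{star} thus holds for all $\psi$ that vanish
near $\{h=0\}$.

For a general $\psi$, put $w_\nu=|h|^{2/\nu}$ and $\theta_\nu=\theta(w_\nu)$, where $\theta$ is smooth, $\theta(t)=0$
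for $t\le1/3$, and $\theta(t)=1$ for $t\ge1/2$. Since $w_\nu\to1$ on $Y$, dominated convergence shows that
$\theta_\nu\psi\to\psi$ and $\theta_\nu\dbar\psi\to\dbar\psi$ in norm. It remains to see that
$\|\dbar\theta_\nu\w\psi\|_T\to0$.

For some constant $C$, which is $0$ in the affine case, the current
$$
S_\nu=\ddb\big(w_\nu^2[X]\big)+C\nu^{-1}\omega\w[X]
$$
is positive, and on $Y$ it dominates $4i\partial w_\nu\w\dbar w_\nu$. Moreover, $S_\nu\to0$ weakly, because
$w_\nu^2[X]\to[X]$. If $\xi\ge0$ is a test function that is $1$ on $\supp\psi$, we get
$$
\|\dbar\theta_\nu\w\psi\|_T^2\le C'\int_Y\xi\,i\partial w_\nu\w\dbar w_\nu\w\omega^{n+p-1}
\le C'\int\xi\,S_\nu\w\omega^{n+p-1}\to0 . \qedhere
$$
\end{proof}

\section{Products in general position}\label{prodsec}

Let $M$ be a K\"ahler manifold and let $X\subset M$ be a subvariety of pure dimension $n+p$.
For $j=1,\ldots,p$, let $T_{j,t}$ be a weakly continuous family of closed positive $(1,1)$-currents on $M$,
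where $t$ runs over an open set $A_j\subset\R^{m_j}$. We assume that
\begin{equation}\label{smoothing}
T_j(\sigma):=\int T_{j,t}\,\sigma(t)\,dt\quad\text{is smooth for each }\sigma\in C_c^\infty(A_j).
\end{equation}
Fix test functions $\rho^j\ge0$ on $\R^{m_j}$ with integral $1$. For $a\in A:=A_1\times\cdots\times A_p$ and small
$\epsilon>0$ we put
$$
\rho^j_{a,\epsilon}(t)=\epsilon^{-m_j}\rho^j\big((t-a_j)/\epsilon\big),\qquad
\rho_{a,\epsilon}(b)=\rho^1_{a,\epsilon}(b_1)\cdots\rho^p_{a,\epsilon}(b_p),
$$
and
$$
T_{a,\epsilon}=T_1(\rho^1_{a,\epsilon})\w\cdots\w T_p(\rho^p_{a,\epsilon})\w[X].
$$

\begin{lma}\label{exist}
The weak limit $T_a=\lim_{\epsilon\to0}T_{a,\epsilon}$ exists for almost every $a\in A$. If $\xi$ is a weakly
positive test form of bidegree $(n,n)$, then $b\mapsto T_b.\xi$ is locally integrable, and
\begin{equation}\label{mean}
\int (T_b.\xi)\,\rho_{a,\epsilon}(b)\,db\le T_{a,\epsilon}.\xi
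\end{equation}
for all $a\in A$ and all small $\epsilon$.
\end{lma}

\begin{proof}
The multilinear form
$$
(\sigma_1,\ldots,\sigma_p)\mapsto\big(T_1(\sigma_1)\w\cdots\w T_p(\sigma_p)\w[X]\big).\xi
$$
is nonnegative when all $\sigma_j\ge0$. For $\sigma_j$ with supports in fixed compact sets it is therefore bounded by a
constant times $\prod\sup|\sigma_j|$. By the kernel theorem it is given by a distribution $\mu_\xi$ on $A$.
The regularizations $a\mapsto\mu_\xi(\rho_{a,\epsilon})=T_{a,\epsilon}.\xi$ are nonnegative, so $\mu_\xi$ is a positive
measure. By Lebesgue's differentiation theorem for measures, $T_{a,\epsilon}.\xi$ converges for almost every $a$ to
the density of the absolutely continuous part of $\mu_\xi$.

We apply this to a countable set of weakly positive $\xi$ whose span is dense in the space of test forms,
and which contains $\theta_\nu\omega^n$ for an exhausting sequence of cutoff functions $\theta_\nu$.
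Outside a null set of $a$, the currents $T_{a,\epsilon}$ then have locally bounded mass as $\epsilon\to0$ and converge
on a dense set of test forms. Hence they converge weakly. For each weakly positive $\xi$, the function
$b\mapsto T_b.\xi$ is now the density of the absolutely continuous part of $\mu_\xi$, and this gives \eqref{mean}.
\end{proof}

The currents $T_a$ are closed and positive. The next lemma is the key step.

\begin{lma}\label{bertini}
Fix an open set $D\subset M$, a smooth weight $\varphi$ in $D$, a degree $q$, and $c>0$.
If \eqref{star} holds in $D$ for all the currents $T_{a,\epsilon}$, then it holds in $D$ for almost all $T_a$.
\end{lma}

\begin{proof}
Fix $\psi\in\D_{n-q}(D)$ and put $\delta(b)=d_{T_b}(\psi)^2$. The infimum that defines $\delta(b)$ can be taken over
a countable dense set of $\chi$ that is independent of $b$. Thus $\delta$ is measurable, and it is locally integrable since
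$\delta(b)\le\|\psi\|^2_{T_b}$. For each $\chi\in\D_{n-q-1}(D)$ we have, by \eqref{mean},
$$
\int\delta(b)\,\rho_{a,\epsilon}(b)\,db\le\int\|\psi-\dbar\chi\|_{T_b}^2\,\rho_{a,\epsilon}(b)\,db
\le\|\psi-\dbar\chi\|^2_{T_{a,\epsilon}} .
$$
Taking the infimum over $\chi$ and using the hypothesis, we find that
$$
cq\int\delta(b)\,\rho_{a,\epsilon}(b)\,db\le\|\dbar\psi\|^2_{T_{a,\epsilon}} .
$$
If $T_a$ exists and $a$ is a Lebesgue point of $\delta$, we can let $\epsilon\to0$ and obtain
$cq\,\delta(a)\le\|\dbar\psi\|_{T_a}^2$. Outside a null set this holds simultaneously for all $\psi$ in a countable
dense subset of $\D_{n-q}(D)$. Both sides of \eqref{star} are continuous in $\psi$, so it then holds for all $\psi$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{proj}}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Section~\ref{prodsec} with $M=\Omega$, $A_j=B$, $T_{j,t}=T_j^t$, and $\rho^j=\rho_1$. The currents
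in \eqref{smoothing} are convolutions and hence smooth, and $T_a$ is the product \eqref{prod}.
By Proposition~\ref{variety} and Lemma~\ref{bertini}, \eqref{star} holds for almost every $T_a$ once we have fixed
$q$, $c$, a pseudoconvex $D$, and a smooth $\varphi$ with $\ddb\varphi\ge c\,\omega$. We must show that
countably many choices suffice.

Consider pairs $K\subset K'$ of finite unions of closed rational cubes in $\Omega$. For each pair that admits
a pseudoconvex open set $D'$ with $K\subset D'\subset K'$, we select one such $D'$. For each selected $D'$ and
each rational $c'>0$, consider the functions that are continuous on $\overline{D'}$, smooth in $D'$, and
satisfy $\ddb\varphi\ge c'\omega$. We select a countable set of them that is dense in the supremum norm.

Let $a$ be such that $T=T_a$ exists and \eqref{star} holds for all these choices and all $q$. This only excludes
a null set. A change of $\varphi$ by at most $\epsilon$ changes each side of \eqref{star} by a factor between
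$e^{-\epsilon}$ and $e^\epsilon$. Thus \eqref{star} holds in each $D'$, with the constant $c'$, for all the weights
just considered.

Now let $D$, $\varphi$, and $c$ be as in the definition of the H\"ormander property, and let $\psi\in\D_{n-q}(D)$.
Since $D$ is exhausted by relatively compact pseudoconvex sets, one of the selected sets satisfies
$\supp\psi\subset D'\subset\subset D$. The functions $\varphi_\epsilon=\varphi*\rho_\epsilon$ are smooth near
$\overline{D'}$, they decrease to $\varphi$, and $\ddb\varphi_\epsilon\ge c\,\omega$. If we indicate the weight in the
notation, then for rational $c'<c$,
$$
c'q\inf_{\chi\in\D_{n-q-1}(D)}\|\psi-\dbar\chi\|^2_{T,\varphi}\le
c'q\inf_{\chi\in\D_{n-q-1}(D')}\|\psi-\dbar\chi\|^2_{T,\varphi_\epsilon}\le\|\dbar\psi\|^2_{T,\varphi_\epsilon}.
$$
We let $\epsilon\to0$ and $c'\to c$, and get \eqref{star} by dominated convergence.
The theorem now follows from Lemma~\ref{dual}.
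\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
Cover $PGL(N+1,\C)$ by countably many coordinate charts. Let $A_1,\ldots,A_p$ be any of these charts, and
put $T_{j,g}=g^*T_j$. The group acts transitively on $\P^N$, so \eqref{smoothing} holds.
The product in the theorem is by definition the limit in Lemma~\ref{exist}.
It satisfies \eqref{star} on $\P^N$, with $c=1$, for almost every point of $A_1\times\cdots\times A_p$ by
Proposition~\ref{variety} and Lemma~\ref{bertini}. We conclude by Lemma~\ref{dual}.
\end{proof}

\section{Solutions with compact support}\label{compsec}

We take $\varphi=|z|^2$, and we call a $(0,k)$-form square integrable on $T$ if its norm $\|\cdot\|_T$ is finite.
A test form $\xi$ of bidegree $(n,n-k)$ is a sum of terms $\xi_J\w d\bar z_J$, where $\xi_J$ has bidegree $(n,0)$.
The Cauchy--Schwarz inequality for $(0,n)$-forms and \eqref{wedge} therefore give
\begin{equation}\label{cs}
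\Big|\int\xi\w\psi\w T\Big|\le C_\xi\|\psi\|_T
\end{equation}
for $(0,k)$-forms $\psi$. So if $\psi_\nu\to\psi$ in norm, then $\psi_\nu\w T\to\psi\w T$ as currents.

\begin{proof}[Proof of Corollary~\ref{comp}]
By Lemma~\ref{dual}, \eqref{star} holds in $D$ in all degrees, with $c=1$.
In (i) we have $\|\dbar\psi\|_T=0$, and hence $d_T(\psi)=0$. Choose $\chi_\nu\in\D_{k-1}(D)$ with
$\|\psi-\dbar\chi_\nu\|_T\le2^{-\nu}$. By \eqref{star} for $(0,k-1)$-forms,
$d_T(\chi_{\nu+1}-\chi_\nu)\le2^{1-\nu}$. After adding $\dbar$-exact test forms to $\chi_2,\chi_3,\ldots$ in turn,
we may thus assume that $\|\chi_{\nu+1}-\chi_\nu\|_T\le2^{2-\nu}$. Then $\chi_\nu$ converges in norm to a form $\chi$
that vanishes outside $D$. Since $\dbar(\chi_\nu\w T)=\dbar\chi_\nu\w T$, part (i) follows from \eqref{cs}.

For (ii), take a test function $\theta$ in $D$ that is $1$ near $K$, and put $\psi=-h\,\dbar\theta$.
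Then $\dbar\psi\w T=0$ and $\dbar\big((1-\theta)hT\big)=\psi\w T$. With $\chi$ from (i), the function
$H=(1-\theta)h-\chi$ has the required properties.
\end{proof}

\section{Examples}\label{exsec}

In $\C^4$ we put $e_j=i\,dz_j\w d\bar z_j$, so that $\omega=e_1+\cdots+e_4$, and we omit the wedges between the
$e_j$. In both examples $n=2$ and $q=1$.

\begin{ex}\label{exsum}
The currents $e_1e_2$ and $e_3e_4$ are translation invariant, so they have the H\"ormander property by
Theorem~\ref{main}. Let $T=e_1e_2+e_3e_4$ and $\gamma=\bar z_1dz_1-\bar z_3dz_3$. Then
$$
F=\gamma\w\omega\w T=\bar z_1\,dz_1\w e_2e_3e_4-\bar z_3\,dz_3\w e_1e_2e_4
$$
is smooth and $\dbar$-closed. Any $(2,0)$-form on $T$ can be written
$$
U=u\,dz_1\w dz_2\w e_3e_4+v\,dz_3\w dz_4\w e_1e_2 .
$$
The equation $\dbar U=F$ requires that $\partial u/\partial\bar z_1=0$ and
$\partial u/\partial\bar z_2=i\bar z_1$, and no distribution satisfies both in any open set.

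Thus the currents with the H\"ormander property do not form a convex set. Notice also that $T$ is an average of
currents of integration on complex planes. So one cannot prove Theorem~\ref{main} merely by writing the
current as an average of varieties and solving $\dbar$ on each of them.
\end{ex}

\begin{ex}\label{exstrict}
Let $T=e_1e_2+e_3e_4+\epsilon\omega^2$, $\epsilon>0$, and let $\beta=e_1+e_2-e_3-e_4$.
By symmetry $\beta\w\omega\w T=0$, whereas
$$
c_2\,\beta\w\bar\beta\w T=(4-8\epsilon)\,e_1e_2e_3e_4 .
$$
For $\epsilon<1/2$ the strictly positive form $T$ therefore violates \eqref{HR}. By Theorem~\ref{char} it
does not have the H\"ormander property in degree $1$.
\end{ex}

\section{Proof of Theorem~\ref{char}}\label{charsec}

Assume first that \eqref{HR} holds. Proposition~\ref{stein} gives \eqref{star} in each pseudoconvex $D\subset\Omega$
when $\varphi$ is smooth. A general $\varphi$ is regularized as in the last step of the proof of Theorem~\ref{main}.
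By Lemma~\ref{dual}, $T$ has the H\"ormander property in degree $q$.

\smallskip

Conversely, assume that $T$ has this property. We verify \eqref{HR} at a given point, which we may take to be the
origin. Let $T_0$ be the constant form that agrees with $T$ there. It is an interior point of the cone of positive
forms. For each $0<\epsilon<1$ there is thus a ball $D$ centered at the origin in which
$$
(1-\epsilon)T_0\le T\le(1+\epsilon)T_0 .
$$
From \eqref{star} for $T$ and the weight $c|z|^2$ we get, with the same weight,
$$
(1-\epsilon)\,cq\,d_{T_0}(\psi)^2\le(1+\epsilon)\|\dbar\psi\|^2_{T_0},\qquad\psi\in\D_{n-q}(D).
$$
In the coordinates $\sqrt c\,z$ this becomes the same inequality in the ball $\sqrt c\,D$, with the weight $|z|^2$
and with $c$ replaced by $1$. We let $c\to\infty$ and then $\epsilon\to0$, and find that
\begin{equation}\label{model}
q\,d_{T_0}(\psi)^2\le\|\dbar\psi\|^2_{T_0},\qquad\psi\in\D_{n-q}(\C^N),\quad\varphi=|z|^2 .
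\end{equation}

Now let $\beta$ be a constant $(n-q,1)$-form such that $\beta\w\omega^q\w T_0=0$. Choose an $(n-q,0)$-form $\gamma$,
with coefficients linear in $\bar z$, such that $\dbar\gamma=\beta$, and put $\psi=\bar\gamma e^{-|z|^2}$.
Because of the Gaussian factor, \eqref{ident}, \eqref{adj}, and \eqref{model} extend to this $\psi$ by means of
cutoff functions.

The form $\lambda$ in \eqref{adj} vanishes for our $\beta$. Hence $\psi$ is orthogonal to $\dbar\D_{n-q-1}$, which
means that $d_{T_0}(\psi)=\|\psi\|_{T_0}$. (If $q=n$ this holds by definition.)
Since $\ddb\varphi=\omega$, it follows from \eqref{ident} and \eqref{model} that
$$
\int c_{n-q+1}\,\beta\w\bar\beta\w\omega_{q-1}\w T_0\,e^{-|z|^2}
=q\|\psi\|^2_{T_0}-\|\dbar\psi\|^2_{T_0}\le0 .
$$
The form in front of the exponential is constant, so it is nonpositive. This is \eqref{HR} at the origin, and
Theorem~\ref{char} is proved. \qed

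\end{document}
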